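\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The best constant in the reverse Loomis--Whitney inequality and Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constant $\Lambda_n$ in the reverse Loomis--Whitney inequality equals $n^n(n+1)^{(n+1)/2}/(2^nn!)$ if and only if there is a Hadamard matrix of order $n+1$. In every dimension this number is an upper bound, and it exceeds $\Lambda_n$ by a factor that grows more slowly than any iterated logarithm of $n$. In particular, $\Lambda_3=9$ and $\Lambda_n^{1/n}/\sqrt n\to e/2$. We prove the corresponding results for centrally symmetric bodies. For the estimate in all dimensions we construct Hadamard matrices of every order $N$ divisible by $2^t$ with $t\ge C^{\log^*N}$.
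\end{abstract}

\maketitle

\section{Introduction}

The Loomis--Whitney inequality \cite{LW} bounds the volume of a set from above by the volumes of its projections onto the coordinate hyperplanes. For a convex body the bound can be reversed, provided that we may choose the coordinates. Let $\mathcal F_n$ be the set of orthonormal bases of $\R^n$, and for a convex body $K\subset\R^n$ put
$$
\Lambda(K)=\frac1{|K|^{n-1}}\min_{\{u_1,\dots,u_n\}\in\mathcal F_n}\prod_{i=1}^n\big|K|u_i^\perp\big| .
$$
Campi, Gritzmann and Gronchi \cite{CGG}, who work with the reciprocal quantity, raised the following problem.

\begin{question}\label{q:main}
What is $\Lambda_n=\sup_K\Lambda(K)$, where $K$ runs over the convex bodies in $\R^n$? What is the supremum $\Lambda_n^s$ over centrally symmetric bodies?
\end{question}

They showed that $\Lambda_2=\Lambda_2^s=2$. Koldobsky, Saroglou and Zvavitch \cite[Theorem 3.1]{KSZ} proved that $(c'\sqrt n)^n\le\Lambda_n\le(c\sqrt n)^n$ for some absolute constants $c,c'>0$. Dual and local versions were studied later in \cite{AB}. As far as we know, the exponential gap between the two bounds has remained, and no value of $\Lambda_n$ with $n\ge3$ was known.

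In Section 3 we compare $\Lambda_n$ with
\begin{equation}\label{eq:beta}
\beta_n=\frac{n^n(n+1)^{(n+1)/2}}{2^n\,n!}=(1+o(1))\sqrt{\frac e{2\pi}}\Big(\frac{e\sqrt n}2\Big)^n .
\end{equation}
We prove (Theorem \ref{thm:main}) that $\Lambda_n\le\beta_n$, and that
$$
\Lambda_n=\beta_n\quad\text{if and only if there is a Hadamard matrix of order } n+1 .
$$
Likewise $\Lambda_n^s\le n^{n/2}$, with equality if and only if there is a Hadamard matrix of order $n$. Thus $\Lambda_3=9$, and by \cite{EKLO} we obtain $\Lambda_n$ for all $n\equiv3\pmod4$ below $2395$. The upper bounds are what the argument of \cite{KSZ} gives when the constants are kept; the new point is that they are sharp. The lower bound in \cite{KSZ} comes from Ball's body with uniformly large shadows \cite{Ba1}. We use very elongated simplices and parallelepipeds instead.

In Section 4 we construct Hadamard matrices of order $2^tm$ for every $m$, with an exponent $t$ that grows extremely slowly (Theorem \ref{thm:had}).

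In Section 5 we deduce that the upper bounds are nearly attained in all dimensions (Theorem \ref{thm:all}). If $\log^{(k)}$ is the $k$ times iterated logarithm, then for every fixed $k$ and all large $n$,
\begin{equation}\label{eq:all}
\frac{\beta_n}{\log^{(k)}n}\le\Lambda_n\le\beta_n,\qquad \frac{n^{n/2}}{\log^{(k)}n}\le\Lambda_n^s\le n^{n/2}.
\end{equation}
These are estimates for the constants themselves, not for their $n$-th roots. We also show that simplices fail to be extremal in infinitely many dimensions. We do not obtain the exact value of $\Lambda_n$ for every $n$; by Theorem \ref{thm:main}, deciding whether $\Lambda_n=\beta_n$ for all $n\equiv3\pmod 4$ is the same as deciding the Hadamard conjecture.

\section{Background and notation}

Throughout, $n\ge2$. We write $|\cdot|$ for volume in the appropriate dimension and for the Euclidean norm, $B_2^n$ for the Euclidean unit ball, and $K|H$ for the orthogonal projection of $K$ onto a subspace $H$. The support function, surface area measure and surface area of $K$ are $h_K$, $S_K$ and $S(K)$. See \cite{S} for the standard facts below.

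The projection body $\Pi K$ is the origin-symmetric convex body with
$$
h_{\Pi K}(u)=\big|K|u^\perp\big|=\frac12\int_{S^{n-1}}|\langle x,u\rangle|\,dS_K(x),\qquad u\in S^{n-1}.
$$
It depends continuously on $K$, and $\Pi(TK)=T^{-*}\Pi K$ for $T\in SL(n)$. If $K$ is a polytope with facets $F_j$ and outer unit normals $v_j$, then
\begin{equation}\label{eq:zonotope}
\Pi K=\frac12\sum_j|F_j|\,[-v_j,v_j].
\end{equation}

Let $\partial(K)$ be the least surface area of a linear image of $K$ of volume $1$. If $|K|=1$ and $S(K)=\partial(K)$, we say that $K$ is in minimal surface area position. In this position $\int\langle x,u\rangle^2dS_K(x)=S(K)/n$ for all unit vectors $u$, by a theorem of Petty \cite{Pe}. As observed in \cite{GP}, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:GP}
\Pi K\subseteq\frac{\partial(K)}{2\sqrt n}\,B_2^n .
\end{equation}
The regular $n$-simplex of inradius $1$ has volume $V_n=n^{n/2}(n+1)^{(n+1)/2}/n!$. Note that $\beta_n=(\sqrt n/2)^nV_n$.

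A sign matrix is a matrix with entries $\pm1$. Let $D_N$ be the largest determinant of an $N\times N$ sign matrix, and let $R_N=D_N/N^{N/2}$. By Hadamard's inequality $R_N\le1$. Equality holds exactly when there is a Hadamard matrix of order $N$, that is, a sign matrix $H$ with $HH^T=NI$. We then call $N$ a \emph{Hadamard order}. If $N$ is a Hadamard order, so is $2N$. The Hadamard conjecture asserts that every positive multiple of $4$ is one.

Finally, $\log^*x$ is the number of times $\log_2$ must be applied to $x$ to reach a number not exceeding $1$.

\section{The best constant in the reverse Loomis--Whitney inequality}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
For every $n\ge2$,
$$
R_{n+1}\,\beta_n\le\Lambda_n\le\beta_n,\qquad R_n\,n^{n/2}\le\Lambda_n^s\le n^{n/2}.
$$
The two lower bounds are the suprema of $\Lambda$ over simplices and over parallelepipeds, respectively. Moreover, $\Lambda_n=\beta_n$ if and only if $n+1$ is a Hadamard order, and $\Lambda_n^s=n^{n/2}$ if and only if $n$ is a Hadamard order.
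\end{theorem}

We will use Ball's reverse isoperimetric inequality, with the equality cases due to Barthe.

\begin{oldtheorem}[\cite{Ba2,Bar}]\label{thm:ball}
Every convex body $K\subset\R^n$ satisfies $\partial(K)^n\le n^nV_n$, with equality only for simplices. If $K$ is centrally symmetric, then $\partial(K)\le2n$, with equality only for parallelepipeds.
\end{oldtheorem}

The functional $\Lambda$ is not affine invariant. The main step is to compute its supremum over the affine images of a given body. For an origin-symmetric convex body $Z\subset\R^n$ set
$$
b(Z)=\min_{\{u_1,\dots,u_n\}\in\mathcal F_n}\prod_{i=1}^nh_Z(u_i),\qquad
\delta(Z)=\max_{z_1,\dots,z_n\in Z}|\det(z_1,\dots,z_n)| .
$$

\begin{proposition}\label{prop:stretch}
For every origin-symmetric convex body $Z$ we have $\sup_{T\in SL(n)}b(TZ)=\delta(Z)$.
\end{proposition}

\begin{proof}
The inequality $b(Z)\le\delta(Z)$ comes from the classical greedy construction of a bounding box (compare \cite{Mac,CGG}). Choose $z_1,\dots,z_n\in Z$ successively, so that $z_k$ has the largest possible distance $d_k$ from the linear span of $z_1,\dots,z_{k-1}$. Let $u_1,\dots,u_n$ be their Gram--Schmidt orthonormalization. Then $h_Z(u_k)=d_k$ and $\prod d_k=|\det(z_1,\dots,z_n)|$. Since $\delta$ is $SL(n)$-invariant, we get $b(TZ)\le\delta(Z)$ for all $T\in SL(n)$.

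For the converse, after a dilation and a map from $SL(n)$ we may assume that $\delta(Z)=1$ and that $Z$ contains the standard basis $e_1,\dots,e_n$. Fix $0<\varepsilon<n^{-n}$ and let
$$
T=\diag(t_1,\dots,t_n)\in SL(n),\qquad t_i=\varepsilon^{(n+1)/2-i}.
$$
Let $u_1,\dots,u_n$ be a basis attaining $b(TZ)$, numbered so that $m_j=h_{TZ}(u_j)$ is nondecreasing in $j$. Put $\rho_j=m_j/t_j$, so that $\prod\rho_j=b(TZ)\le1$. Since $\pm t_ie_i\in TZ$,
\begin{equation}\label{eq:entry}
|\langle u_j,e_i\rangle|\le m_j/t_i=\rho_j\,\varepsilon^{\,i-j}.
\end{equation}
In an orthogonal matrix, the squares of the entries in the first $k$ rows sum to $k$, and those in the first $k-1$ columns sum to $k-1$. Hence for every $k$,
\begin{equation}\label{eq:block}
\sum_{j\le k}\ \sum_{i\ge k}\langle u_j,e_i\rangle^2\ge1 .
\end{equation}
There are at most $n^2$ terms, and each is at most $m_k^2/t_k^2=\rho_k^2$. So $\rho_k\ge1/n$ for all $k$, and $\prod\rho_j\le1$ yields $\rho_j\le n^{n-1}$ for all $j$.

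Every term of \eqref{eq:block} other than the one with $i=j=k$ has $i>j$, so by \eqref{eq:entry} it is at most $n^{2n-2}\varepsilon^2$. Therefore $\rho_k^2\ge1-n^{2n}\varepsilon^2$ for all $k$, and
$$
b(TZ)\ge(1-n^{2n}\varepsilon^2)^{n/2}.
$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Lambda(K)=b(\Pi K)/|K|^{n-1}$ and $\Pi(TK)=T^{-*}\Pi K$, Proposition \ref{prop:stretch} gives
\begin{equation}\label{eq:M}
\sup_{T\in SL(n)}\Lambda(TK)=M(K):=\frac{\delta(\Pi K)}{|K|^{n-1}} .
\end{equation}
The functional $M$ is continuous and affine invariant. By John's theorem it suffices to maximize it over bodies with $B_2^n\subseteq K\subseteq nB_2^n$, so by the Blaschke selection theorem its maximum is attained. The same holds among symmetric bodies. Thus
$$
\Lambda_n=\max_KM(K),\qquad \Lambda_n^s=\max_{K=-K}M(K).
$$
Put $K$ in minimal surface area position. By \eqref{eq:GP} and Hadamard's inequality,
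\begin{equation}\label{eq:upper}
M(K)\le\Big(\frac{\partial(K)}{2\sqrt n}\Big)^n .
\end{equation}
Both upper bounds now follow from Theorem \ref{thm:ball}.

Next, let $\Delta=\operatorname{conv}\{0,e_1,\dots,e_n\}$ and $\mathbf 1=(1,\dots,1)$. By \eqref{eq:zonotope},
$$
\Pi\Delta=\frac1{2(n-1)!}\big\{x-a\mathbf 1:\ x\in[-1,1]^n,\ a\in[-1,1]\big\}.
$$
Subtracting the first column from the others shows that
$$
\det(x_1-a_1\mathbf 1,\dots,x_n-a_n\mathbf 1)=
\det\begin{pmatrix}1&\mathbf 1^T\\ a_1&x_1^T\\ \vdots&\vdots\\ a_n&x_n^T\end{pmatrix}.
$$
By multilinearity, the absolute value of the right side is maximized by a sign matrix. Every sign matrix can be given a first row of ones by changing the signs of columns, so the maximum is $D_{n+1}$. Since $|\Delta|=1/n!$,
$$
M(\Delta)=\frac{(n!)^{n-1}D_{n+1}}{(2(n-1)!)^n}=\frac{n^nD_{n+1}}{2^n\,n!}=R_{n+1}\beta_n .
$$
Similarly, $\Pi([0,1]^n)=[-1,1]^n$, so $M([0,1]^n)=D_n=R_nn^{n/2}$. With \eqref{eq:M}, this proves the assertions about the lower bounds, and equality for Hadamard orders.

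Conversely, suppose that $\Lambda_n=\beta_n$, and choose $K$ with $M(K)=\beta_n$. By \eqref{eq:upper} and Theorem \ref{thm:ball}, $K$ is a simplex. Hence $R_{n+1}\beta_n=\beta_n$, and $n+1$ is a Hadamard order. In the same way, if $\Lambda_n^s=n^{n/2}$, then a symmetric maximizer of $M$ is a parallelepiped, and $R_n=1$.
\end{proof}

\begin{remark}
Theorem 3 in the arXiv version of \cite{CGG} asserts, in our normalization, that every simplex with $n\ge3$ has $\Lambda<2^{n-2}n^n/n!$. It is concluded there that simplices are not the worst case. This conflicts with Theorem \ref{thm:main}: for instance, $D_{12}/2^{11}=1458>2^9$.

The proof in \cite{CGG} uses the claim that the projection of a simplex onto the hyperplane of a largest facet has less than twice the volume of that facet. This claim fails. Let $(h_{ij})_{i,j=0}^n$ be a Hadamard matrix with $h_{0j}=1$, where $n\ge7$. Take the simplex whose facet normals, weighted by the facet volumes, are $(\varepsilon h_{1j},\dots,\varepsilon h_{n-1,j},h_{nj})$, $0\le j\le n$. Its facets all have the same volume, and by \eqref{eq:zonotope} the ratio in question tends to $(n+1)/2$ as $\varepsilon\to0$.
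\end{remark}

\section{Hadamard matrices of order $2^tm$}

To use Theorem \ref{thm:main} in all dimensions, we need the gaps between Hadamard orders to be small.

\begin{theorem}\label{thm:had}
There is an absolute constant $C>1$ such that every positive integer $N$ divisible by $2^t$ for some integer $t\ge C^{\log^*N}$ is a Hadamard order.
\end{theorem}

Seberry \cite{Se} proved that $2^tm$ is a Hadamard order for some $t=O(\log m)$, and the implied constant was lowered in \cite{Cr,Li,DJ}. Sublogarithmic exponents appeared in 2026; see \cite[Section 3]{Y} and the preprints \cite{Mar,Kol} cited there. The strongest statement we know of is $t\le2^{O(3^{\log^*m})}$, claimed by Kolpakov and reported in the discussion of symmetric Hadamard matrices in \cite{SS}. That bound would also suffice for \eqref{eq:all}. We know it only from this report, and the methods may overlap with ours. Our bound on $t$ has one exponential fewer, and the proof does not depend on these works.

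The only outside ingredient is the following consequence of the theorem of Drappeau and Shao on Waring's problem with friable numbers, which builds on work of Harper \cite{H}.

\begin{oldtheorem}[\cite{DS}]\label{thm:smooth}
There is an integer $A\ge2$ such that every positive integer $b$ is a sum of at most $A$ positive integers, none of which has a prime factor exceeding $(\log b)^A$.
\end{oldtheorem}

(The theorem in \cite{DS} concerns large $b$. For small $b$, enlarge $A$ and use summands equal to $1$.)

We work with matrices over $\R[z^{1/2},z^{-1/2}]$ and write $G^*(z)=G(z^{-1})^T$. An \emph{$(s,l)$-code} is a matrix
$$
G(z)=\sum_{k=0}^{l-1}G_kz^k\quad\text{with}\quad GG^*=sl\,I,
$$
where the $G_k$ are $s\times s$ sign matrices. These are the binary complete complementary codes of \cite{SH}, in the paraunitary notation of \cite{DBMLG}. If $P$ is the matrix of the cyclic shift on $l$ points, then $\sum G_k\otimes P^k$ is a Hadamard matrix of order $sl$.

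Parts (i) and (ii) of the next lemma are standard constructions of such codes. In (iii), the use of symmetric supports and anticommuting matrices goes back to Craigen \cite{Cr}. What matters for us is that products do not increase $s$, while sums of boundedly many terms increase it only polynomially.

\begin{lemma}\label{lem:codes}
Let $s\ge2$ be a power of $2$.
\begin{enumerate}[\rm(i)]
\item If an $(s,l)$-code exists, then so do a $(2s,l)$-code and an $(s,2l)$-code.
\item If $(s,l_i)$-codes exist for $i=1,2$, then an $(s,sl_1l_2)$-code exists.
\item If $(s,l_i)$-codes exist for $i=1,\dots,r$, then a $\big((2s)^r,\,2s(l_1+\dots+l_r)\big)$-code exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G$ be an $(s,l)$-code. Its Kronecker product with a Hadamard matrix of order $2$ is a $(2s,l)$-code. For $a,a'\in\frac12\mathbb Z$ with $a'\ge a+l$, consider
\begin{equation}\label{eq:double}
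F=G\cdot\left(I_{s/2}\otimes\begin{pmatrix}z^a&z^a\\ z^{a'}&-z^{a'}\end{pmatrix}\right).
\end{equation}
Then $FF^*=2sl\,I$. The coefficients of $F$ at the exponents $a+k$ and $a'+k$, $0\le k<l$, are sign matrices, and all other coefficients vanish. For $a=0$ and $a'=l$ this is an $(s,2l)$-code.

(ii) If $G$ and $G'$ are the two codes, take
$$
G''(z)=G(z)\,\diag\big(1,z^{l_1},\dots,z^{(s-1)l_1}\big)\,G'(z^{sl_1}).
$$
In each entry the exponents are $k_1+jl_1+k_2sl_1$, with $0\le k_i<l_i$ and $0\le j<s$. They run once through $0,\dots,sl_1l_2-1$, with coefficients $\pm1$. Also $G''G''^*=s^2l_1l_2\,I$.

(iii) Put $L_0=0$, $L_i=l_1+\dots+l_i$ and $L=L_r$. Let $X_i$ be the set of $k\in\mathbb Z+\frac12$ with $L_{i-1}<|k|<L_i$. Apply \eqref{eq:double} to the $i$-th code, with $a=\frac12-L_i$ and $a'=\frac12+L_{i-1}$. We get $F_i$ with $F_iF_i^*=F_i^*F_i=2sl_iI$, whose coefficients are sign matrices on $X_i$ and vanish elsewhere. Since $X_i=-X_i$, the same is true of the coefficients of $F_i^*$. Define
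$$
E_i=\begin{pmatrix}0&F_i\\F_i^*&0\end{pmatrix},\qquad
J=\begin{pmatrix}I_s&0\\0&-I_s\end{pmatrix},\qquad
W=\sum_{i=1}^rJ^{\otimes(i-1)}\otimes E_i\otimes I_{2s}^{\otimes(r-i)} .
$$
We have $E_i^*=E_i$, $E_i^2=2sl_iI$ and $JE_i=-E_iJ$. So the summands of $W$ anticommute pairwise, and $WW^*=W^2=2sL\,I$.

Index the rows and columns of $W$ by $\{0,\dots,2s-1\}^r$. Give the column $y$ the colour $c(y)\in\{0,\dots,s-1\}$ congruent to $y_1+\dots+y_r$ modulo $s$. Fix a row $x$ and an exponent $k\in X_i$. Only the $i$-th summand of $W$ contains $z^k$. In row $x$, the coefficient of $z^k$ is $\pm1$ in exactly $s$ columns and $0$ in the others. These $s$ columns $y$ agree with $x$ outside the $i$-th place, while $y_i$ runs through $s$ consecutive integers. Hence there is exactly one of each colour.

It follows that in
$$
V=z^{L-1/2}\,W\cdot\diag\big(z^{2Lc(y)}\big)_y
$$
each of the powers $z^0,\dots,z^{2sL-1}$ occurs exactly once in each row, with coefficient $\pm1$, and no other power occurs. Let $H$ be a Hadamard matrix of order $(2s)^r$, which is a power of $2$. Then all $2sL$ coefficients of $VH$ are sign matrices, and $(VH)(VH)^*=(2s)^r\,2sL\,I$.
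\end{proof}

For $m\ge1$, let $\tau(m)$ be the least integer $t\ge1$ for which a $(2^t,2^tm)$-code exists, and put $\tau(0)=1$. By Lemma \ref{lem:codes}(i), such a code then exists for all $t\ge\tau(m)$. A Hadamard matrix of order $2$ is a $(2,1)$-code, so $\tau(1)=1$. The three parts of the lemma give the following rules for nonnegative integers:
\begin{align}
\tau(2m)&\le\tau(m),\label{r1}\\
\tau(4^{tr}m_0m_1\cdots m_r)&\le t &&\text{if all }\tau(m_i)\le t,\label{r2}\\
\tau(m_1+\dots+m_r)&\le2rt &&\text{if all }\tau(m_i)\le t.\label{r3}
\end{align}
Indeed, (ii) turns codes of lengths $2^tm_0$ and $2^tm_1$ into one of length $2^t\cdot4^tm_0m_1$, and \eqref{r2} follows by induction. For $r\ge2$ nonzero summands, (iii) produces a $(2^{r(t+1)},2^{2t+1}\sum m_i)$-code. Both exponents are at most $2rt$, which gives \eqref{r3}.

Let $\Phi(\ell)=\max\{\tau(m):0\le m<2^\ell\}$. Binary expansion, with \eqref{r1} and \eqref{r3}, shows that $\Phi(\ell)\le2\ell$. We now improve this bound recursively.

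\begin{proposition}\label{prop:rec}
There is an absolute integer constant $C_1$ such that $\Phi(2^\lambda)\le C_1\Phi(C_1\lambda^2)$ for all integers $\lambda\ge1$.
\end{proposition}

\begin{proof}
With $A$ from Theorem \ref{thm:smooth}, set
$$
y=2^{A\lambda},\qquad t=\Phi(2A\lambda)\le4A\lambda,\qquad t'=768At .
$$
Thus $\tau(m)\le t$ for all $m<y^2$.

\smallskip\noindent\textbf{Claim 1.} If $1\le k\le2^\lambda$ and $0\le b<2^k$, then $\tau(2^{8k}b)\le2At$.

We may assume that $b>0$. By Theorem \ref{thm:smooth}, $b$ is a sum of at most $A$ numbers $b'$ whose prime factors are at most $y$. Grouping the prime factors greedily, write $b'=m_0m_1\cdots m_r$ with $m_0<y$ and $y\le m_i<y^2$ for $i\ge1$. Then $r\le k/(A\lambda)$, so $2tr\le8k$. By \eqref{r2} and \eqref{r1}, $\tau(2^{8k}b')\le t$. Now apply \eqref{r3}.

\smallskip\noindent\textbf{Claim 2.} If $1\le k\le2^\lambda$ and $0\le b<2^{3k}$, then $\tau(2^kb)\le t'/4$ and $\tau(1+2^kb)\le t'$.

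If $k<8$, then $\tau(2^kb)\le\Phi(21)\le42$. If $k\ge8$, let $h=\lfloor k/8\rfloor\ge k/16$ and expand $b$ in base $2^h$. This writes $2^kb$ as a sum of at most $48$ terms $2^{k+jh}b_j$ with $b_j<2^h$. Since $k\ge8h$, each term has $\tau\le2At$ by Claim 1 and \eqref{r1}. So \eqref{r3} gives $\tau(2^kb)\le192At=t'/4$. One more use of \eqref{r3} gives the second bound.

\smallskip\noindent\textbf{Claim 3.} If $0\le u<2^{2^\lambda}$, then $\tau(4^{t'\lambda}u)\le4t'$.

By \eqref{r1} and $\Phi(2)\le4$, we may assume that $u$ is odd and $u\ge5$. Choose $q\ge0$ with $2^{2^{q+1}}\le u<2^{2^{q+2}}$; then $q<\lambda$. We construct odd integers $P_0=1,P_1,\dots,P_q$ with $P_i\equiv u\pmod{2^{2^i}}$. Given $P_i$, the least positive residue of $uP_i^{-1}$ modulo $2^{2^{i+1}}$ has the form $1+2^{2^i}b_i$ with $0\le b_i<2^{2^i}$. Put
$$
P_{i+1}=P_i\,(1+2^{2^i}b_i).
$$
By Claim 2 each of these factors has $\tau\le t'$. Hence $\tau(4^{t'\lambda}P_q)\le t'$ by \eqref{r2} and \eqref{r1}.

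The $i$-th factor is less than $2^{2^{i+1}}$, so $P_q<2^{2^{q+1}}\le u$. Therefore $u=P_q+2^kb$ with $k=2^q$ and $0\le b<2^{3k}$. Claim 2 applies to the second term, and Claim 3 follows from \eqref{r1} and \eqref{r3}.

\smallskip
Finally, let $m<2^{2^\lambda}$, and write $m=m_0+4^{t'\lambda}u$ with $0\le m_0<4^{t'\lambda}$. By Claim 3 and \eqref{r3},
$$
\tau(m)\le4\max\{\Phi(2t'\lambda),\,4t'\}.
$$
Here $2t'\lambda\le6144A^2\lambda^2$ and $16t'=12288A\,\Phi(2A\lambda)$. So $C_1=12288A^2$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:had}]
For $\ell\ge2$ put $\varphi(\ell)=C_1\lceil\log_2\ell\rceil^2$. Proposition \ref{prop:rec} gives $\Phi(\ell)\le C_1\Phi(\varphi(\ell))$. There is $\ell_0\ge2$ such that $\varphi(\varphi(\ell))\le\lfloor\log_2\ell\rfloor$ for $\ell\ge\ell_0$. For such $\ell$ we get $\Phi(\ell)\le C_1^2\,\Phi(\lfloor\log_2\ell\rfloor)$. By induction,
$$
\Phi(\ell)\le\Phi(\ell_0)\,C_1^{2\log^*\ell}\qquad\text{for all }\ell\ge1 .
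$$
Take $C=2\Phi(\ell_0)C_1^2$, and let $N=2^tm$ with $t\ge C^{\log^*N}$. Then $N\ge2$ and $2\tau(m)\le2\Phi(N)\le t$. A $(2^{\tau(m)},2^{\tau(m)}m)$-code gives a Hadamard matrix of order $4^{\tau(m)}m$, and doubling gives one of order $N$.
\end{proof}

\section{Estimates in all dimensions}

With $C$ as in Theorem \ref{thm:had}, define the nondecreasing function $g(N)=2^{\lceil C^{\log^*N}\rceil}$.

\begin{theorem}\label{thm:all}
For every $n\ge2$,
$$
3^{-g(n+1)}\beta_n\le\Lambda_n\le\beta_n,\qquad 3^{-g(n)}n^{n/2}\le\Lambda_n^s\le n^{n/2}.
$$
We have $\Lambda_n=\beta_n$ whenever $g(n+1)$ divides $n+1$, and $\Lambda^s_n=n^{n/2}$ whenever $g(n)$ divides $n$. In particular, \eqref{eq:all} holds, and
$$
\lim_{n\to\infty}\frac{\Lambda_n^{1/n}}{\sqrt n}=\frac e2,\qquad
\lim_{n\to\infty}\frac{(\Lambda_n^s)^{1/n}}{\sqrt n}=1 .
$$
\end{theorem}

To pass between Hadamard orders we use a simple form of the random bordering argument; see \cite{BOS} for its history and for sharper estimates.

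\begin{lemma}\label{lem:border}
For every $N\ge1$ we have $R_{N+1}\ge R_N/3$.
\end{lemma}

\begin{proof}
Let $Q$ be an $N\times N$ sign matrix with $\det Q=D_N>0$. The $i$-th row of $Q^{-1}$ has inner product $1$ with the $i$-th column of $Q$, so its length is at least $N^{-1/2}$. For a uniformly random $x\in\{\pm1\}^N$, Khintchine's inequality $\mathbb E|\langle v,x\rangle|\ge|v|/\sqrt3$ gives $\mathbb E\|Q^{-1}x\|_1\ge\sqrt{N/3}$. Hence there are $x,y\in\{\pm1\}^N$ with $-y^TQ^{-1}x\ge\sqrt{N/3}$, and
$$
D_{N+1}\ge\det\begin{pmatrix}Q&x\\y^T&1\end{pmatrix}=D_N\,(1-y^TQ^{-1}x)\ge D_N\sqrt{\frac{N+1}3}.
$$
Since $(1+1/N)^N\le e$, we obtain $R_{N+1}\ge R_N/\sqrt{3e}\ge R_N/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Given $N$, let $N_0$ be the largest positive multiple of $g(N)$ not exceeding $N$, or $N_0=1$ if there is none. By Theorem \ref{thm:had}, $N_0$ is a Hadamard order. Since $N-N_0<g(N)$, Lemma \ref{lem:border} gives $R_N\ge3^{-g(N)}$. The inequalities and the cases of equality now follow from Theorem \ref{thm:main}.

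If $j=\log^*n$, then $3^{g(n+1)}$ is at most a triple exponential of $O(j)$. On the other hand, for fixed $k$, $\log^{(k)}n$ exceeds a tower of twos of height $j-O_k(1)$. This proves \eqref{eq:all}, and the limits follow from \eqref{eq:beta}.
\end{proof}

The formula $\Lambda_n=R_{n+1}\beta_n$ holds for $n=2$ and whenever $n+1$ is a Hadamard order. One might therefore expect simplices to give $\Lambda_n$ in every dimension. They do not.

\begin{theorem}\label{thm:product}
If $N=n+2$ is a Hadamard order, then $\Lambda_n\ge(\sqrt n/2)^nV_{n/2}^2$. For $n=6$, and for all sufficiently large such $n$, this is strictly greater than the supremum of $\Lambda$ over simplices.
\end{theorem}

\begin{proof}
Normalize a Hadamard matrix of order $N$ so that its first row consists of ones and its second row consists of $N/2$ ones followed by $N/2$ minus ones. Let $E\subset\R^N$ be the $n$-dimensional span of the remaining rows, and let $P_E$ be the orthogonal projection onto $E$. Thus $E$ consists of the vectors whose coordinates sum to zero on each half. The vectors $v_j=\sqrt{N/n}\,P_Ee_j$ have length $1$, and
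$$
K=\{x\in E:\langle x,v_j\rangle\le1,\ j=1,\dots,N\}
$$
is the orthogonal product of two regular $(n/2)$-simplices of inradius $1$. So $|K|=V_{n/2}^2$, and each facet has volume $n|K|/N$. By \eqref{eq:zonotope},
$$
\Pi K=\frac{|K|}2\sqrt{\frac nN}\;P_E[-1,1]^N .
$$
The last $n$ rows of the Hadamard matrix are orthogonal vectors of length $\sqrt N$ in $E\cap[-1,1]^N$. Hence $\delta(\Pi K)\ge(|K|\sqrt n/2)^n$, and the inequality follows from \eqref{eq:M}.

For $n=6$ we have $V_3^2=192$, so $\Lambda_6\ge648$. Since $D_7=576$ (see \cite{BEHO}), the supremum over simplices is $583.2$. As $n\to\infty$, the square of the ratio of our lower bound to $\beta_n$ is
$$
\big(V_{n/2}^2/V_n\big)^2\longrightarrow\frac e{2\pi}>0.432 .
$$
Here $n+1\equiv3\pmod4$, and along this residue class Ehlich's bound (\cite{E}; see also \cite{BEHO}) gives
$$
\limsup R_{n+1}^2\le\frac{4\cdot11^6}{7^7e^3}<0.429 . \qedhere
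$$
\end{proof}

If the Hadamard conjecture holds, then Lemma \ref{lem:border} gives $\beta_n/27\le\Lambda_n\le\beta_n$ for all $n$. We have not been able to remove the slowly growing factor in Theorem \ref{thm:all} unconditionally.

\begin{question}
Is there an absolute constant $c>0$ such that $\Lambda_n\ge c\,(e\sqrt n/2)^n$ for all $n$?
\end{question}

\end{document}
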